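\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\newcommand{\mdsrp}{\textsc{MDSR-Poset}}
\newcommand{\tdsrp}{\textsc{3DSR-Poset}}
\newcommand{\tdsrs}{\textsc{3DSR-ML-Sets}}
\newcommand{\E}{\mathcal{E}}

\newcommand{\problembox}[3]{%
\begin{center}\fbox{\begin{minipage}{0.92\textwidth}
#1\\[3pt]
\emph{Input:} #2\\
\emph{Task:} #3
\end{minipage}}\end{center}}

\title{Short Proofs for Multidimensional Stable Roommates\\ with Master List}
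\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Multidimensional Stable Roommates}, agents are to be put into groups of size~$d$ so that no $d$ agents would all rather form a group of their own. Bredereck, Heeger, Knop, and Niedermeier~[2020] studied this problem for preferences that respect a common partial order of the agents. Their main algorithmic theorem says that it is fixed-parameter tractable in the largest number~$\kappa$ of agents incomparable to one agent, even if $d$ is part of the input. We give a short proof of this theorem with a better running time. It rests on one exchange argument and one application of Hall's theorem. We also derive their two main hardness theorems from a single reduction. This reduction gives \NP-hardness for partial orders of constant width, which answers one of their questions.
\end{abstract}

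\section{Introduction}

The theory of stable matchings goes back to Gale and Shapley~\cite{GS62}, who considered groups of two agents. Knuth~\cite{Knuth76} raised the question of what happens for larger groups. In \textsc{Multidimensional Stable Roommates}, each agent ranks all sets of $d-1$ possible roommates, and one looks for a grouping that no $d$ agents want to abandon together. Already for $d=3$, it is \NP-complete to decide whether such a grouping exists~\cite{NH91}.

One may hope for better when the agents largely agree with each other. Bredereck, Heeger, Knop, and Niedermeier~\cite{BHKN20} proposed two models of agreement. In the first, all agents use the same \emph{master list} of sets of roommates. In the second, there is a \emph{master poset} on the agents, and everybody gains when a roommate is replaced by a better one.

\begin{example}
Let $d=3$. Suppose that six agents are ordered $1,2,\dots,6$ from best to worst, except that $3$ and $4$ are incomparable. Then agent~$1$ may have first choice $\{2,3\}$ while agent~$2$ has first choice $\{1,4\}$. In this case both $\{\{1,2,3\},\{4,5,6\}\}$ and $\{\{1,2,4\},\{3,5,6\}\}$ are stable.
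\end{example}

In the example, each group consists of agents of similar rank. This is true in general, and, as we will see, the same argument shows that only agents of similar rank have to be tested for a joint deviation.

\subsection{Related work}

The closest work is that of Bredereck et al.~\cite{BHKN20}. Their main algorithmic result~\cite[Theorem~4.6]{BHKN20} decides whether an instance with $n$ agents and a master poset has a stable matching in
\[
O(n^2)+(\kappa^5 2^{16\kappa})^{O(\kappa^5 2^{16\kappa})}\,n
\]
time, where each agent is incomparable to at most $\kappa$ others. Their proof has four steps. It first orders the agents so that incomparable agents are at distance at most $2\kappa$. It then bounds each gap inside a group by treating three kinds of groups that meet the gap. Next comes a dynamic program, whose correctness needs a further exchange argument for blocking sets that reach outside the current window. Finally, it shows by comparing indices that a stable matching always exists if $d$ is large.

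On the negative side, they show for $d=3$ that the problem is \NP-complete for a master list of 2-sets~\cite[Theorem~3.8]{BHKN20} and \Wone-hard in the width of a master poset~\cite[Theorem~4.15]{BHKN20}. These are two separate reductions, both built on a six-agent instance that is checked exhaustively. We know of no other proof of any of these three theorems.

For $d=2$, master lists were studied by Irving, Manlove, and Scott~\cite{IMS08}, and distances to a master list by Schlotter~\cite{Schlotter22}. For $d\ge 3$, later work includes additively separable~\cite{MM21} and Euclidean~\cite{CR22} preferences.

\subsection{Our contributions}

Table~\ref{tab:results} lists what we prove. We use no lemma of~\cite{BHKN20}. The only outside results we need are Hall's theorem and the \NP-completeness of \textsc{Satisfiability}.

\begin{table}[t]
\caption{The three theorems proved in this paper. Both running times have an additional term $O(n^2)$. The overview table of~\cite{BHKN20} has $\kappa^2 2^{12\kappa}$ in place of $\kappa^5 2^{16\kappa}$; our bound is below that version too.}
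\label{tab:results}
\begin{center}
\small
\begin{tabular}{l|l|l}
Setting & Bredereck et al.~\cite{BHKN20} & This paper\\ \hline
Master poset, parameter $\kappa$ & $(\kappa^5 2^{16\kappa})^{O(\kappa^5 2^{16\kappa})}n$ & $2^{O(\kappa^4 2^{4\kappa})}n$ (Theorem~\ref{thm:fpt})\\
Master list of 2-sets, $d=3$ & \NP-complete & \NP-complete (Theorem~\ref{thm:sets})\\
Width of master poset, $d=3$ & \Wone-hard & \NP-complete for width $11$ (Theorem~\ref{thm:width})
\end{tabular}
\end{center}
\end{table}

Our main contribution is the proof of the algorithmic theorem. From~\cite{BHKN20} we keep the split into small and large~$d$, the sliding window, the idea of forming a blocking set from the first $d$ agents of two $d$-sets, and the idea of choosing a group that is the first choice of many agents. Two new arguments replace the rest.
\begin{itemize}
\item Given a widely spread $d$-set, we find by counting \emph{one} group that overlaps its range and is comparable to all of it. A single exchange then shows both that stable matchings are local and that stability can be tested locally (Lemma~\ref{lem:exchange}). This works for any linear extension of the poset. The distance bound, the analysis of gaps, and the second exchange argument all disappear, and the window shrinks from $O(\kappa d^4)$ to $(\kappa+1)d^2$ agents.
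\item For large $d$, the comparison of indices is replaced by the fact that a dense bipartite graph has a perfect matching (Lemma~\ref{lem:large}).
\end{itemize}

For the hardness theorems we use one reduction, with an even cycle for each variable and an odd cycle for each clause. It adapts Chv\'atal's reduction for kernels in digraphs~\cite{Chvatal73} through the known correspondence between kernels and stable matchings (see, e.g.,~\cite{Maffray92,Csaji26}). We then make the preferences complete by adding dummy agents. Lam and Plaxton~\cite{LP19} took such a step for cyclic preferences, with a different construction. Our way of arranging agents in few chains is modelled on track layouts of graphs~\cite{DMW05}. The result rules out an \XP-algorithm for the width unless $\mathsf{P}=\NP$, which was left open in~\cite{BHKN20}. We do not treat the two further hardness results of~\cite{BHKN20}, on deletion distance and on incomplete preferences derived from a strict order.

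\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:fpt} contains the whole proof of the algorithmic theorem. Section~\ref{sec:hard}, which is independent of it, proves the hardness theorems. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]=\{i,i+1,\dots,j\}$ and $[n]=[1,n]$. A \emph{$d$-set} is a set with $d$ elements. An instance consists of an integer $d\ge2$ and $n$ agents, each of whom strictly orders all $(d-1)$-sets of other agents. For $d$-sets $S$ and $T$ containing $a$, we say that $a$ \emph{prefers} $S$ to $T$ if it ranks $S\setminus\{a\}$ above $T\setminus\{a\}$. It also prefers every such $d$-set to $\{a\}$.

A \emph{matching} $M$ is a family of disjoint $d$-sets of agents. The \emph{cell} of an agent $a$ is the member of $M$ containing $a$, or $\{a\}$ if $a$ is unmatched. A $d$-set \emph{blocks} $M$ if each of its agents prefers it to its own cell, and $M$ is \emph{stable} if no $d$-set blocks it.

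Let $\succeq$ be a partial order on the agents. If $x\succ y$, then $x$ is \emph{better} than $y$. The \emph{width} of $\succeq$ is the largest number of pairwise incomparable agents. A set $X$ \emph{dominates} a set $Y$ if there is a bijection $\sigma\colon X\to Y$ with $x\succeq\sigma(x)$ for all $x\in X$. The preferences are \emph{derived from the master poset} $\succeq$ if every agent ranks $X$ above $Y$ whenever $X\ne Y$ are both on its list and $X$ dominates $Y$.

\problembox{\mdsrp}{An instance and a master poset from which its preferences are derived.}{Determine whether the instance has a stable matching.}

The case $d=3$ is called \tdsrp. Extending a bijection by the identity gives the following rule.

\begin{observation}\label{obs:dom}
Let $S\neq T$ be $d$-sets in an instance of \mdsrp. If $S\setminus T$ dominates $T\setminus S$, then all agents of $S\cap T$ prefer $S$ to $T$.
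\end{observation}

We need the other model only for $d=3$.

\problembox{\tdsrs}{A set of agents and a strict order of its 2-subsets, the \emph{master list}. Each agent ranks the 2-sets of other agents in this order.}{Determine whether the instance has a stable matching.}

Both \tdsrp\ and \tdsrs\ are in \NP, since one can test every 3-set. As in~\cite{BHKN20}, algorithms do not read the preference lists in full. They may ask in one step which of two sets an agent prefers, or how two agents compare in the poset.

Hall's theorem~\cite{Hall35} states that a bipartite graph with two sides of equal size has a perfect matching if every subset $S$ of one side has at least $|S|$ neighbors.

\section{Master posets with few incomparable agents}\label{sec:fpt}

Fix an instance of \mdsrp\ in which every agent is incomparable to at most $\kappa$ agents. We may assume $\kappa\geq1$. Name the agents $1,\dots,n$ so that $x\succ y$ implies $x<y$. Such a numbering and the value of $\kappa$ can be computed in $O(n^2)$ time, for example by sorting the agents by how many agents are better than them.

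\subsection{Stability is a local property}

Put $L=(\kappa+1)d^2$, and call a set $B$ of agents \emph{short} if $\max B-\min B<L$.

\begin{lemma}\label{lem:exchange}
Let $M$ be any matching, and let $B$ be a $d$-set that belongs to $M$ or blocks $M$. If $B$ is not short, then $M$ is blocked by a $d$-set $U$ with $\max U<\max B$.
\end{lemma}

\begin{proof}
Mark the agents of $B$ and all agents incomparable to one of them. At most $(\kappa+1)d$ agents are marked, so their cells cover at most $L$ agents. The interval $[\min B,\max B]$ has more than $L$ agents. Hence it contains an agent $x$ whose cell $T$ has no marked agent. Thus $T$ is disjoint from~$B$, every agent of $T$ is comparable to every agent of $B$, and $\min B<x<\max B$.

Let $U$ consist of the $d$ smallest agents of $B\cup T$. Since $x<\max B$, we have $\max U<\max B$. Each agent of $U\setminus B\subseteq T$ is smaller than, and therefore better than, each agent of $B\setminus U$. By Observation~\ref{obs:dom}, the agents of $U\cap B$ prefer $U$ to $B$, and hence to their cells.

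The agents of $U\cap T$ prefer $U$ to their cell $T$. This is clear if $T=\{x\}$. Otherwise $T$ is a $d$-set with $\min B<\max T$, and the previous argument applies with $B$ and $T$ interchanged. So $U$ blocks~$M$.
\end{proof}

\begin{lemma}\label{lem:local}
A matching is stable if and only if all its $d$-sets are short and no short $d$-set blocks it.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exchange}, all $d$-sets of a stable matching are short. By the same lemma, if a matching is not stable, then a blocking $d$-set with the smallest maximum is short.
\end{proof}

\subsection{Small dimension}

The condition of Lemma~\ref{lem:local} involves only $L$ consecutive agents at a time, so a sliding window suffices to search for a stable matching.

\begin{proposition}\label{prop:dp}
\mdsrp\ can be solved in $O(n^2)+L^{O(L)}n$ time, where $L=(\kappa+1)d^2$.
\end{proposition}

\begin{proof}
If $n\le L$, try all matchings. Otherwise consider the windows $W_i=[i,i+L-1]$ for $i\in[n-L+1]$. Every short set lies in a window. A \emph{state} of $W_i$ is a family of disjoint singletons and short $d$-sets such that these sets all meet $W_i$, together cover $W_i$, and no $d$-subset of $W_i$ is preferred by all its agents to their sets in the family. States of $W_i$ and $W_{i+1}$ are \emph{compatible} if each agent of $W_i\cap W_{i+1}$ has the same set in both.

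By Lemma~\ref{lem:local}, a stable matching yields a sequence of compatible states, one for each window: take the cells that meet the window. Conversely, such a sequence gives each agent $a$ a single set $\mu(a)\ni a$. If $b\in\mu(a)$, then some window contains $a$ and $b$, and so $\mu(b)=\mu(a)$. Hence the sets $\mu(a)$ are the cells of a matching, which is stable by Lemma~\ref{lem:local}.

A state is a partition of a subset of an interval of fewer than $3L$ agents, so each window has at most $(3L)^{3L}$ states. Going from left to right, we compute the states that can be reached by a compatible sequence starting at $W_1$. This takes $L^{O(L)}$ time per window.
\end{proof}

\subsection{Large dimension}

It remains to deal with values of $d$ that are large compared to $\kappa$.

\begin{lemma}\label{lem:large}
If $d\ge 2\kappa\cdot 2^{2\kappa+1}$, then the instance has a stable matching.
\end{lemma}

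\begin{proof}
We use induction on $n$. If $n<d$, the empty matching is stable. For $n\geq d$, it suffices to find a $d$-set $T$ such that every other $d$-set $B$ meeting $T$ contains an agent of $T$ who prefers $T$ to $B$. Then $T$, together with a stable matching of the remaining agents, is stable.

For $a\in[d]$, let $T_a$ be the $d$-set containing $a$ that $a$ likes best. By Observation~\ref{obs:dom},
\begin{equation}\label{eq:top}
\text{no agent outside $T_a$ is better than an agent of $T_a\setminus\{a\}$.}
\end{equation}
If $x\notin T_a$, then each of the $d-1$ agents of $T_a\setminus\{a\}$ is smaller than $x$ or incomparable to $x$, so $x\ge d-\kappa$. If $y\in T_a\setminus\{a\}$, then each agent of $[y]$ lies in $T_a$ or is incomparable to $y$, so $y\le d+\kappa$. Thus $[d-\kappa-1]\subseteq T_a\subseteq[d+\kappa]$, which leaves at most $2^{2\kappa+1}$ possibilities for $T_a$. Hence some set $T$ equals $T_a$ for at least $2\kappa$ agents $a$. Applying \eqref{eq:top} to two of them shows that no agent outside $T$ is better than an agent of $T$.

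Let $B\ne T$ be a $d$-set meeting $T$. If $B$ contains one of these $2\kappa$ agents, then that agent prefers $T$. Otherwise $r:=|T\setminus B|=|B\setminus T|\ge2\kappa$. Join $x\in T\setminus B$ to $y\in B\setminus T$ if $x\succ y$. A pair that is not joined is incomparable, so each agent misses at most $\kappa$ agents of the other side. A nonempty set of at most $\kappa$ agents on one side therefore has at least $r-\kappa\ge\kappa$ neighbors, and a larger set has all $r$. By Hall's theorem, $T\setminus B$ dominates $B\setminus T$. So every agent of $B\cap T$ prefers $T$ to $B$.
\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:fpt}
\mdsrp, with $d$ part of the input, can be solved in $O(n^2)+2^{O(\kappa^4 2^{4\kappa})}\,n$ time.
\end{theorem}

\begin{proof}
If $d\ge2\kappa\cdot2^{2\kappa+1}$, the answer is yes by Lemma~\ref{lem:large}. Otherwise $L=O(\kappa^3 2^{4\kappa})$, and we apply Proposition~\ref{prop:dp}.
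\end{proof}

\begin{remark}
Both cases are constructive. In Proposition~\ref{prop:dp}, one traces back a compatible sequence of states. In Lemma~\ref{lem:large}, one finds $T_a$ by comparing its at most $2^{2\kappa+1}$ candidates. So comparison queries suffice to find a stable matching whenever there is one.
\end{remark}

\section{Hardness in dimension three}\label{sec:hard}

From now on $d=3$. We first encode \textsc{Satisfiability} by a family $\E$ of 3-sets in which each agent ranks the members containing it. A \emph{stable matching of $\E$} is a matching $M\subseteq\E$ that no member of $\E$ blocks. Afterwards, we pass to complete preferences in each of the two models.

\subsection{The reduction}

Take a formula in conjunctive normal form with variables $x_1,\dots,x_N$ and clauses $C_1,\dots,C_m$, where no clause contains a variable together with its negation. Deciding its satisfiability is \NP-complete~\cite{Cook71}. By adding unused variables and repeating clauses, we may assume that $N\ge9$ is odd and that $N$ and $m$ are positive multiples of three.

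For $i\in[N]$, $j\in[m]$, and $k\in[2m]$, create agents $a_{i,k}$, $y_{i,k}$, and $b_{i,j}$. We read $i$ modulo $N$ and $k$ modulo $2m$. Let $w_{i,j}$ denote $y_{i,2j}$ if $x_i\in C_j$, and $y_{i,2j-1}$ if $\neg x_i\in C_j$. In the remaining case, $w_{i,j}$ is a new agent $z_{i,j}$. The family $\E$ consists of the \emph{variable sets} and \emph{clause sets}
\[
V_{i,k}=\{a_{i,k-1},\,a_{i,k},\,y_{i,k}\}
\qquad\text{and}\qquad
Q_{i,j}=\{b_{i-1,j},\,b_{i,j},\,w_{i,j}\}.
\]
Each agent lies in at most two of them. Agent $a_{i,k}$ prefers $V_{i,k+1}$ to $V_{i,k}$, agent $b_{i,j}$ prefers $Q_{i+1,j}$ to $Q_{i,j}$, and agent $y_{i,k}$ ranks $V_{i,k}$ first. Let $R$ be the set of all these agents.

\begin{lemma}\label{lem:sat}
The family $\E$ has a stable matching if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
A subfamily $M$ is a stable matching exactly if the following holds for all $e\in\E$: we have $e\in M$ if and only if no agent of $e$ lies in a member of $M$ that it prefers to $e$. Here this reads
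\begin{align}
V_{i,k}\in M&\iff V_{i,k+1}\notin M,\label{eq:var}\\
Q_{i,j}\in M&\iff Q_{i+1,j}\notin M\text{ and no variable set in $M$ contains $w_{i,j}$.}\label{eq:clause}
\end{align}
For each $i$, condition~\eqref{eq:var} says that $M$ contains either just the $V_{i,k}$ with even $k$ or just those with odd $k$. Call $x_i$ true in the first case and false in the second. Then a variable set in $M$ contains $w_{i,j}$ if and only if the value of $x_i$ satisfies $C_j$.

Fix such an assignment and a clause $C_j$. If $C_j$ is not satisfied, then \eqref{eq:clause} asks membership in $M$ to alternate around a cycle of odd length $N$, which is impossible. If $x_i$ satisfies $C_j$, then \eqref{eq:clause} for this $i$ just says $Q_{i,j}\notin M$. The other conditions for $C_j$ are then met by deciding on $Q_{i-1,j},Q_{i-2,j},\dots,Q_{i+1,j}$ in turn.
\end{proof}

\subsection{Completing the preferences}

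Suppose that each $a\in R$ has a strictly ordered list $X_a$ of some 2-subsets of $R\setminus\{a\}$. A 3-set $t\subseteq R$ is \emph{acceptable} if $t\setminus\{a\}\in X_a$ for all $a\in t$. The lists \emph{realize} $\E$ if the acceptable sets are exactly the members of $\E$ and each agent ranks them as prescribed above.

Arrange $R$ in any linear order. Insert two new \emph{dummy} agents after each agent of $R$, and append a \emph{tail} of $6|R|+3$ more dummies. Write $<$ for the resulting order. The \emph{standard order} sorts 2-sets increasingly by their larger agent, and then by their smaller agent. Replacing an agent by a smaller one thus moves a 2-set forward. Give each dummy $a$ an arbitrary list $X_a$ of 2-subsets of $R$. In the \emph{completion}, every agent $a$ ranks the 2-sets of other agents in three tiers:
\begin{enumerate}
\item the list $X_a$;
\item the 2-sets containing a dummy, in standard order;
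\item the remaining 2-subsets of $R$, in standard order.
\end{enumerate}

\begin{lemma}\label{lem:completion}
If the lists realize $\E$, then $\E$ has a stable matching if and only if the completion has one.
\end{lemma}

\begin{proof}
\emph{Forward direction.} Let $M$ be a stable matching of $\E$. List the agents not covered by $M$, including all dummies, in increasing order, and cut this list into \emph{runs} of three. The last run may be shorter and lies in the tail. Add all full runs to $M$ to obtain $M'$. A run has at most one agent of $R$, so every agent in a full run gets a 2-set of tier~2. In particular, every agent of $R$ gets tier~1 or~2.

Suppose that $B$ blocks $M'$. If $B\subseteq R$, then $B$ must offer tier~1 to all its agents. So it is acceptable and blocks $M$, a contradiction. Hence $B$ contains a dummy. An agent covered by $M$ would drop to tier~2 in $B$, so the agents $x<y<z$ of $B$ all lie in runs. Put $v=x$ if $y$ or $z$ is a dummy, and $v=y$ otherwise. Then $v$ lies in an earlier run than $z$: in the first case because $B$ is not a run, and in the second because $y,z\in R$. So both roommates of $v$ are smaller than $z$, while $B\setminus\{v\}$ is in tier~2 and contains $z$. Thus $v$ prefers its run to $B$, a contradiction.

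\emph{Backward direction.} Let $M'$ be stable in the completion, and let $M$ consist of its members inside $R$. At most two agents are unmatched, and the members of $M'$ with an agent outside the tail cover at most $6|R|$ agents of the tail. Hence some $\{x,y,z\}\in M'$ lies in the tail. If an agent $a\in R$ got tier~3, then $\{a,x,y\}$ would block $M'$, since $a<z$. Therefore $M\subseteq\E$. An agent of $R$ not covered by $M$ is unmatched or gets tier~2 in $M'$. So a member of $\E$ blocking $M$ would also block $M'$.
\end{proof}

It remains to choose lists that realize $\E$ and fit the model in question.

\subsection{Master list of 2-sets}

Two members of $\E$ share at most one agent. Moreover, no three members intersect pairwise. Indeed, the intersections among sets of the same kind form disjoint cycles of length at least six, and each set meets at most one set of the other kind.

\begin{theorem}\label{thm:sets}
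\tdsrs\ is \NP-complete.
\end{theorem}

\begin{proof}
Call a 2-set \emph{good} if it equals $e\setminus\{a\}$ for some $e\in\E$ and $a\in e$. A good 2-set determines $e$ and $a$. Order the good 2-sets so that those for which $e$ is the first choice of $a$ come first. For every agent $a$, dummy or not, let $X_a$ list the good 2-sets avoiding $a$ in this order. The completion then has a master list: the good 2-sets, followed by those containing a dummy, followed by the rest.

Every member of $\E$ is acceptable and is ranked as prescribed. If an acceptable set were not in $\E$, then its three 2-subsets would lie in three distinct, pairwise intersecting members of $\E$. So the lists realize $\E$. The construction takes polynomial time, and Lemmas~\ref{lem:sat} and~\ref{lem:completion} finish the proof.
\end{proof}

\subsection{Width of the master poset}

We partition $R$ into ten chains. In each of the index ranges $[2m]$ and $[N]$, give the last index the color $*$, and color every other index by its residue modulo three. The agents $a_{i,k}$ form four chains according to the color of $k$, and the agents $b_{i,j}$ form four chains according to the color of $i$. The agents $y_{i,k}$ form one chain, and so do the agents $z_{i,j}$. Within a chain, the agent with the lexicographically smaller pair of indices is better. Agents of different chains are incomparable.

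\begin{lemma}\label{lem:chains}
Every member of $\E$ meets three chains. If two distinct members meet the same three chains, then one of them has the strictly better agent in all three.
\end{lemma}

\begin{proof}
Since three divides $2m$ and $N$, two cyclically consecutive indices have the colors $\{1,2\}$, $\{2,0\}$, $\{0,1\}$, $\{2,*\}$, or $\{*,1\}$. This proves the first statement. The colors $\{*,1\}$ occur only where the index wraps around, that is, in the sets $V_{i,1}$ and $Q_{1,j}$. So two members meeting the same chains are of the same kind, and the index wraps around in both or in neither. Hence the member with the lexicographically smaller pair of indices has the smaller pair of indices in each chain. For the agents $w_{i,j}$, note here that $j<j'$ implies $2j<2j'-1$.
\end{proof}

\begin{theorem}\label{thm:width}
\tdsrp\ is \NP-complete for master posets of width at most $11$. In particular, it is \Wone-hard when parameterized by the width.
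\end{theorem}

\begin{proof}
Choose the linear order of $R$ so that better agents come first. The dummies, ordered by~$<$ from best to worst, form an eleventh chain and get empty lists $X_a$. The width is thus at most~$11$.

For $a\in e\in\E$, let $X_{a,e}$ consist of the 2-sets dominating $e\setminus\{a\}$, in standard order. These 2-sets meet the same two chains as $e\setminus\{a\}$. By Lemma~\ref{lem:chains}, they avoid $a$, and $X_{a,e}$ and $X_{a,f}$ are disjoint for $e\ne f$. Obtain $X_a$ by concatenating the lists $X_{a,e}$ in the order in which $a$ ranks the sets $e$.

The lists realize $\E$. Every member of $\E$ is acceptable and is ranked as prescribed. Conversely, let $t$ be acceptable, and for each $a\in t$ pick $e_a\ni a$ with $t\setminus\{a\}\in X_{a,e_a}$. All $e_a$ meet the same chains as $t$. For $a,b\in t$, the agent $b\in e_b$ is at least as good as the agent of $e_a$ in its chain, and the same holds with $a$ and $b$ interchanged. Lemma~\ref{lem:chains} gives $e_a=e_b$. Hence $t=e_a\in\E$.

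The preferences of the completion are derived from the poset. Let $p\ne q$ be 2-sets on the list of an agent $a$ such that $p$ dominates $q$. Then $p$ precedes $q$ in the standard order. If $q$ lies in some $X_{a,e}$, then so does $p$, and if $q$ contains a dummy, then so does $p$. Otherwise $q$ is in the last tier. In each case $a$ ranks $p$ above $q$.

The construction takes polynomial time, so Lemmas~\ref{lem:sat} and~\ref{lem:completion} give \NP-hardness. Composing it with a polynomial-time reduction from \textsc{Clique} to \textsc{Satisfiability} gives a parameterized reduction from \textsc{Clique}, because the resulting width is constant. This proves \Wone-hardness.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

When each agent is incomparable to few others, one exchange argument makes stability a local property, and this yields fixed-parameter tractability. Bounded width is not enough for tractability, since eleven chains can already encode any formula.

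Two questions remain. First, the running time in Theorem~\ref{thm:fpt} is still doubly exponential in~$\kappa$. Can it be reduced to $2^{\kappa^{O(1)}}n^{O(1)}$? Second, width one is easy~\cite{BHKN20} and width eleven is hard. What is the smallest width for which \tdsrp\ is \NP-hard?

\begin{thebibliography}{99}

\bibitem{BHKN20}
R.~Bredereck, K.~Heeger, D.~Knop, and R.~Niedermeier.
Multidimensional stable roommates with master list.
In \emph{Proc.\ WINE 2020}. Full version: arXiv:2009.14191. Theorem numbers refer to the full version.

\bibitem{CR22}
J.~Chen and S.~Roy.
Multi-dimensional stable roommates in 2-dimensional Euclidean space.
In \emph{Proc.\ ESA 2022}, pages 36:1--36:16.

\bibitem{Chvatal73}
V.~Chv\'atal.
On the computational complexity of finding a kernel.
Report CRM-300, Universit\'e de Montr\'eal, 1973.

\bibitem{Cook71}
S.~A. Cook.
The complexity of theorem-proving procedures.
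In \emph{Proc.\ STOC 1971}, pages 151--158.

\bibitem{Csaji26}
G.~Cs\'aji.
Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs.
arXiv:2611.28976, 2026.

\bibitem{DMW05}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
Layout of graphs with bounded tree-width.
\emph{SIAM J. Comput.}, 34(3):553--579, 2005.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{Amer. Math. Monthly}, 69(1):9--15, 1962.

\bibitem{Hall35}
P.~Hall.
On representatives of subsets.
\emph{J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{IMS08}
R.~W. Irving, D.~F. Manlove, and S.~Scott.
The stable marriage problem with master preference lists.
\emph{Discrete Appl. Math.}, 156(15):2959--2977, 2008.

\bibitem{Knuth76}
D.~E. Knuth.
\emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}.
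Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem{LP19}
C.-K. Lam and C.~G. Plaxton.
On the existence of three-dimensional stable matchings with cyclic preferences.
arXiv:1905.02844, 2019.

\bibitem{Maffray92}
F.~Maffray.
Kernels in perfect line-graphs.
\emph{J. Combin. Theory Ser. B}, 55(1):1--8, 1992.

\bibitem{MM21}
M.~McKay and D.~Manlove.
The three-dimensional stable roommates problem with additively separable preferences.
arXiv:2107.04368, 2021.

\bibitem{NH91}
C.~Ng and D.~S. Hirschberg.
Three-dimensional stable matching problems.
\emph{SIAM J. Discrete Math.}, 4(2):245--252, 1991.

\bibitem{Schlotter22}
I.~Schlotter.
Recognizing when a preference system is close to admitting a master list.
arXiv:2212.03521, 2022.

\end{thebibliography}

\end{document}
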